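\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Majority}{\mathsf{Majority}}
\newcommand{\Parity}{\mathsf{Parity}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\cA}{\mathcal{A}}

\title{Circuits for Majority at Every Depth, and Without Negations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lecomte and Ramakrishnan recently showed that, for constant $d$, every symmetric function has depth-$d$ circuits of size $2^{O(n^{1/(d-1)})}$. Their circuits are chosen at random, rely on negations, and lose a factor in the exponent that grows with $d$.

We remove the restriction on the depth. We give explicit circuits of size $n\cdot 2^{O(n^{1/(d-1)})}$ for every $d$, and formulas of size $2^{O(dn^{1/(d-1)})}$ for every $d\le\log n$, with absolute constants. Both bounds are optimal for $\Majority$. We also come close to removing the negations: $\Majority$ has \emph{monotone} depth-3 circuits of size $2^{O(\sqrt{n\log\log\log n})}$, and the 1984 monotone bound of Klawe, Paul, Pippenger and Yannakakis can be improved at every constant depth $d\ge3$. Finally, we lower the constant in the exponent for general depth-3 circuits from $2.89$ to $1.69$.
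\end{abstract}

\section{Introduction}

How large must a shallow circuit be in order to count? H{\aa}stad \cite{Has86} proved that depth-$d$ circuits for $\Parity$ and $\Majority$ need size $2^{\Omega(n^{1/(d-1)})}$. For $\Parity$, divide-and-conquer matches this bound. For $\Majority$, it gives monotone circuits of size $2^{O(L)}$ with $L=(n(\log n)^{d-2})^{1/(d-1)}$ \cite{KPPY84}, and the logarithms stood for forty years. Lecomte and Ramakrishnan \cite{LR26} recently removed them, showing that every symmetric function has depth-$d$ circuits of size $2^{O(n^{1/(d-1)})}$ when $d$ is constant.

Their theorem leaves three questions open. The first concerns larger depths. The construction pays for $d-1$ moduli at each level of a recursion, so its hidden constant grows with $d$. We show that this loss can be avoided at all depths, and without randomness.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n,d\ge2$, every symmetric function on $n$ variables has a depth-$d$ circuit of size at most
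\[ n\cdot 2^{Cn^{1/(d-1)}}. \]
If $d\le\log n$, this circuit unfolds into a formula with at most $2^{Cdn^{1/(d-1)}}$ leaves. Given the accepted weights, the circuit can be constructed deterministically in time polynomial in its size bound.
\end{theorem}

For $\Majority$ both bounds are tight up to a constant factor in the logarithm of the size (Proposition~\ref{prop:lower}). So Theorem~\ref{thm:main} determines the whole tradeoff between size and depth, from DNFs down to linear size at depth $\log n$.

The second question is whether negations are needed. $\Majority$ is monotone, but the circuits of \cite{LR26} are not. Gurumukhani et al.\ \cite{GKPRST26} single out the monotone case as open. They raise the possibility that writing $\Majority$ as an $\OR$ of monotone $k$-CNFs takes $2^{\Omega((n/k)\log k)}$ of them, as divide-and-conquer suggests. We show that $2^{O((n/k)\log\log\log k)}$ suffice (Theorem~\ref{thm:kcnf}), and deduce the following.

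\begin{theorem}\label{thm:mono}
For every constant $d\ge3$, every threshold function on $n$ variables has monotone depth-$d$ circuits of size $2^{O(L_d(n))}$, where
\[ L_d(n)=\bigl(n\,(\log\log n)^{d-3}\log\log\log n\bigr)^{1/(d-1)}. \]
In particular, $\Majority$ has monotone depth-3 circuits of size $2^{O(\sqrt{n\log\log\log n})}$.
\end{theorem}

To our knowledge this is the first asymptotic improvement on the monotone exponent of \cite{KPPY84} at constant depth. It falls short of the lower bound $2^{\Omega(n^{1/(d-1)})}$ \cite{Bop86} by the iterated logarithms, and we do not know whether they can be removed.

The third question, Problem~1.1 of \cite{GKPRST26}, asks for the least $c$ such that $\Majority$ has depth-3 circuits of size $2^{c\sqrt n}$. The analysis of \cite{LR26}, with clauses shared between tests, gives $c\le2\log e\approx2.89$, and $c\ge0.849$ by \cite{HJP95}.

\begin{theorem}\label{thm:const}
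Every symmetric function on $n$ variables has depth-3 circuits of size $2^{(c+o(1))\sqrt n}$, where $c=\sqrt{3\log e-3/2}<1.69$.
\end{theorem}

All our constructions use the two steps of \cite{LR26}: design cheap \emph{tests} that certify something about the Hamming weight, then cover the relevant inputs with few tests. The tests come from two different ideas.
\begin{itemize}
\item With negations, we compare shifted block weights as \emph{integers}, so one test pins down a sum exactly. To recurse, we track the weight only approximately, as a point on a circle. The cost of a level then depends on neither $n$ nor $d$.
\item Without negations, we use random samples to certify the weights of many blocks \emph{roughly}, at little cost. A test then has to prescribe only the few low-order bits of each weight that the samples miss, and each clause examines only one block in full.
\end{itemize}

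\paragraph{Organization.} Section~\ref{sec:three} proves Theorem~\ref{thm:const} as a warm-up. Section~\ref{sec:d} proves Theorem~\ref{thm:main} and its optimality. Sections~\ref{sec:mono3} and~\ref{sec:monod} prove Theorem~\ref{thm:mono}, first for depth 3 and then in general. They can be read independently of Sections~\ref{sec:three} and~\ref{sec:d}.

\paragraph{AI disclosure.} The results and text of this paper were produced by an AI model and have not been refereed.

\subsection{Related work}

\paragraph{Upper bounds.} The idea of certifying a sum by checking that shifted block weights are pairwise distinct is due to \cite{LR26}, who relate it to color-coding \cite{AYZ95}. Our derandomization of it follows the standard approach to perfect hash functions with short descriptions \cite{FKS84,SS90}. Following one position of the weight down a tree of blocks recalls the protocol of Brodal and Husfeldt \cite{BH96} for symmetric functions.

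\paragraph{Monotone constructions.} Our rough certificates are instances of the classical amplification method \cite{Ajt83,Val84}, which gives optimal shallow circuits for \emph{approximate} majority \cite{Ama09,RS17}. What is new is their use in an exact computation at no cost in depth. Divide-and-conquer is known to be optimal among compositions of local functions \cite{LRT22}. Optimal bounds for $\OR$s of $k$-CNFs are known for $k=2$ \cite{GKP24} and $k=3$ \cite{GKPRST26}, and in both cases monotone block constructions attain them.

\paragraph{Lower bounds.} Rossman \cite{Ros18} proved the formula lower bound $2^{\Omega(d(n^{1/(d-1)}-1))}$ for $\Parity$. We get the same bound for $\Majority$ by a routine application of \cite{HMS23}. Explicit functions that are harder than $\Parity$ for constant-depth circuits have recently been found \cite{OAI26,LZ26}.

\section{Preliminaries}

\paragraph{Functions.} We write $|x|$ for the Hamming weight of $x\in\{0,1\}^n$, and $x_B$ for its restriction to a block $B$ of coordinates. The threshold functions are $\Th_a(x)=\mathbf 1[|x|\ge a]$, and $\Majority$ is $\Th_{\lceil n/2\rceil}$. Logarithms are in base 2.

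\paragraph{Circuits.} Circuits have $\AND$ and $\OR$ gates of unbounded fan-in, with literals and constants as inputs. Size is the number of gates, and ``depth $d$'' means at most $d$ layers of gates. A $\Sigma_d$ circuit has an $\OR$ on top, and a $\Pi_d$ circuit has an $\AND$. A circuit is \emph{monotone} if it has no negated literals. Hidden constants are absolute, except in Section~\ref{sec:monod}, where they may depend on $d$. We use three standard facts.
\begin{itemize}
\item \emph{Distribution.} For $d\ge2$, an $\AND$ of $\Sigma_d$ circuits with top fan-ins $T_1,\dots,T_r$ can be written as a $\Sigma_d$ circuit with top fan-in $\prod T_i$, using $1+\prod T_i$ new gates and no new negations.
\item \emph{Duality.} Exchanging $\AND$ with $\OR$ and $0$ with $1$ turns a monotone circuit for $\Th_a$ into one for $\Th_{n-a+1}$. So a bound for all thresholds passes between monotone $\Sigma_d$ and $\Pi_d$ circuits.
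\item \emph{Covering.} Suppose a random object is good for each of at most $2^n$ inputs with probability at least $p$. Then some $\lceil n/p\rceil$ objects include a good one for every input, since $2^ne^{-n}<1$.
\end{itemize}

\section{Depth 3}\label{sec:three}

The test of \cite{LR26} splits the input into $m\approx\sqrt n$ blocks and checks that their shifted weights are distinct modulo $m$. This determines $|x|$ only modulo $m$, so a second test is needed. But after a random partition, the block weights lie in a range much shorter than $m$. We can therefore drop the modulus and certify the exact weight with one test. It also helps slightly to let each value occur twice.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Let $f$ be symmetric. Take an even integer $m=(3/c+o(1))\sqrt n$, let $b=\lceil n/m\rceil$, and pad the input with zeros to length $mb$. Both $3b$ and $m(\log e-\frac12)$ equal $(c+o(1))\sqrt n$.

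\paragraph{The tests.} A test consists of a partition into $m$ blocks of size $b$ and integer shifts $s_1,\dots,s_m$. Let $w_i$ be the weight of block $i$. The input passes if all $w_i+s_i$ lie in $\{1,\dots,m/2\}$ and no three are equal. Each value is then taken exactly twice, so $|x|$ is determined by $\sum s_i$. We keep the test only if $f$ accepts this weight.

A test is a CNF in which each clause excludes one assignment to at most three blocks. All tests with the same partition thus share a pool of at most $m^32^{3b}$ clauses.

\paragraph{Covering the inputs.} Let $R=\lceil n^{1/3}\rceil$, and fix $x$. By Hoeffding's inequality for sampling without replacement, the block weights under a random partition lie in an interval of length $R$, except with probability $2m\exp(-R^2/2b)=o(1)$. Hence some $2n$ partitions include such a partition for every $x$.

Fix one of them and an integer $a\in[0,b]$, and consider any $x\in f^{-1}(1)$ with all $w_i\in[a,a+R]$. Draw each $s_i$ uniformly from the $m/2+R$ integers in $[1-a-R,\,m/2-a]$. Each of the $m!/2^{m/2}$ passing vectors $(w_i+s_i)_i$ arises from exactly one choice of shifts. So $x$ passes with probability
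\[
\frac{m!}{2^{m/2}(m/2+R)^m}\ \ge\ \Bigl(\frac{\sqrt2}{e}\Bigr)^m e^{-2R}\ =\ 2^{-(c+o(1))\sqrt n},
\]
and any test it passes is kept. By covering, $2^{(c+o(1))\sqrt n}$ tests suffice for each partition and each $a$. The $\OR$ of all these tests computes $f$, and has the claimed size.
\end{proof}

\section{Depth \texorpdfstring{$d$}{d}}\label{sec:d}

We now want to split blocks into $m\approx n^{1/(d-1)}$ parts at a cost of $2^{O(m)}$ per level, even when $m$ is a constant. We cannot afford to guess an exact weight, and moduli of size $O(m)$ may fail to distinguish two weights. Instead, we view $|x_B|/Q^j$ as a point on the circle $\mathbb R/\mathbb Z$, where $Q=O(m^2)$, and locate it to within about $1/Q$. For this we need the points of the $m$ parts more precisely. We get the extra precision by also consulting scale $j-1$, much as one reads the minute hand of a clock after the hour hand.

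We start with an explicit version of the integer test. A \emph{rule} on a vector is a conjunction of constraints, each involving at most two coordinates.

\begin{lemma}\label{lem:rules}
Let $m\ge2$ and $r\ge1$. There is a list of $2^{O(rm)}$ rules on $\{0,\dots,m^r-1\}^m$, each with an integer label, such that every vector obeys some rule, and the coordinates of any vector obeying a rule sum to its label. The list is computable in time $2^{O(rm)}$.
\end{lemma}

\begin{proof}
It suffices to treat $r=1$, since we can then impose one rule on each base-$m$ digit. Take a prime $q\in[2m,4m]$. A \emph{stage} is a triple $(I,a,V)$ with $I\subseteq[m]$, $0\le a<q$, $V\subseteq\{0,\dots,2q-1\}$ and $|V|=|I|$. It requires the integers $u_i+(ai\bmod q)$, for $i\in I$, to be distinct and to lie in $V$. These integers then enumerate $V$, which determines $\sum_{i\in I}u_i$. Our rules are the sequences of stages whose sets $I$ partition $[m]$ and which leave at most $m/4^\ell$ indices uncovered after $\ell$ stages, for every $\ell$.

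To find a rule obeyed by $u$, let $J$ be the set of indices still uncovered. Two indices of $J$ receive equal values for at most one $a$. So some $a$ gives at most $\binom{|J|}2/q\le|J|/4$ colliding pairs. Delete one index from each such pair to get the next set $I$, and let $V$ be its set of values.

To count the rules, put $\nu=m/4^\ell$. Stage $\ell+1$ occurs only if $\nu\ge1$, and has at most $2^\nu\cdot q\cdot(2eq/\nu)^\nu$ choices. The logarithm of this is $O((\ell+1)m/4^\ell+\log m)$, which sums over $\ell$ to $O(m)$. The same count bounds the time to list the rules.
\end{proof}

\paragraph{Covers and windows.} Fix $m\ge2$, and set
\[ R=5m,\qquad Q=10m^2,\qquad N=4Q^2,\qquad \delta=\frac1{4Q}. \]
Let $\|\beta\|$ be the distance from $\beta$ to the nearest integer. For $j\ge0$, a \emph{$j$-cover} of a block $B$ is a list of tests on $x_B$, each labeled by a real number $\gamma$, such that
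\begin{itemize}
\item every input passes some test, and
\item every input passing a test labeled $\gamma$ has $\bigl\||x_B|/Q^j-\gamma\bigr\|\le\delta/2$.
\end{itemize}
Given a cover and a real number $c$, the \emph{window} $W_{B,j,c}$ is the $\OR$ of the tests with $\|\gamma-c\|\le3\delta/2$. Thus
\begin{equation}\label{eq:window}
\bigl\||x_B|/Q^j-c\bigr\|\le\delta\ \Longrightarrow\ W_{B,j,c}(x)=1\ \Longrightarrow\ \bigl\||x_B|/Q^j-c\bigr\|\le2\delta.
\end{equation}

\begin{lemma}\label{lem:step}
Let $j\ge1$, and let $B$ be the disjoint union of $B_1,\dots,B_{m'}$, where $\max\{2,\sqrt m\}\le m'\le m$. Suppose each $B_i$ has a $j$-cover and a $(j-1)$-cover with at most $T$ tests each. Then $B$ has a $j$-cover with $2^{O(m')}$ tests. Each of them is an $\AND$ of \emph{clauses} from a common pool of size at most $m^2T^4$, where a clause has the form $\neg(\tau_1\wedge\tau_2\wedge\tau_3\wedge\tau_4)$ for tests $\tau_1,\dots,\tau_4$ in the given covers.
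\end{lemma}

\begin{proof}
Let $\theta_i=|x_{B_i}|/Q^j$, and let $z_i\in\mathbb Z_N$ be a nearest integer to $N\theta_i$, reduced modulo $N$. Call $z\in\mathbb Z_N$ \emph{active for $i$} if
\[ W_{B_i,\,j,\,z/N}(x)\wedge W_{B_i,\,j-1,\,Qz/N}(x)=1. \]
Put $\beta=\theta_i-z/N$. If $\|\beta\|\le1/N=\delta/Q$, then $z$ is active by \eqref{eq:window}. Conversely, if $z$ is active then $\|\beta\|\le2\delta=1/(2Q)$, so $Q\|\beta\|=\|Q\beta\|\le2\delta$, that is, $\|\beta\|\le2/N$. Hence $z_i$ is active, and every active value is within cyclic distance $2$ of $z_i$.

For $\sigma\in\{0,\dots,R-1\}$, define
\[ \kappa_\sigma(z)=\bigl\lfloor((z+\sigma)\bmod N)/R\bigr\rfloor. \]
Note that $R$ divides $N$ and that $\kappa_\sigma(z)<N/R=80m^3\le(m')^{13}$. A test consists of an offset $\sigma$ and a rule from Lemma~\ref{lem:rules} on $m'$ coordinates with $r=13$. There are $R\cdot2^{O(m')}=2^{O(m')}$ tests. An input fails the test if some active values $z$ for $i$ and $z'$ for $i'$ give a pair $(\kappa_\sigma(z),\kappa_\sigma(z'))$ that violates a constraint on coordinates $i,i'$. For a constraint on one coordinate we take $i'=i$ and $z'=z$. So a test is an $\AND$ of negated conjunctions of four windows. Expanding each window as an $\OR$ of tests gives the stated form.

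Every input passes some test. Since $R>4m'$, some $\sigma$ makes $z_i+\sigma\not\equiv-2,-1,0,1\pmod R$ for every $i$. Then $\kappa_\sigma$ is constant on the active values for each $i$, and we choose a rule obeyed by the vector $u_i=\kappa_\sigma(z_i)$.

Finally, suppose $x$ passes a test whose rule has label $\Lambda$. As each $z_i$ is active, the vector $u_i=\kappa_\sigma(z_i)$ obeys the rule, so $\sum u_i=\Lambda$. Modulo $N$, the number $N\theta_i$ is within $R$ of $Ru_i-\sigma$. Therefore $|x_B|/Q^j=\sum\theta_i$ is within $mR/N=\delta/2$ of $\gamma=(R\Lambda-m'\sigma)/N$ on the circle. We take $\gamma$ as the label of the test.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A DNF handles $d=2$ and bounded $n$. For $d>\log n$ we use the circuit of depth $\lfloor\log n\rfloor$, which has size $O(n)$. So assume $3\le d\le\log n$ and $n>81$, and let $\mu=n^{1/(d-1)}$. Below we choose $m=O(\mu)$ with $m\ge2$ and $m^{d-1}\ge n$.

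\paragraph{The tests.} The \emph{level-$\ell$ blocks} are the sets $[n]\cap((i-1)m^\ell,\,im^\ell]$. Each is a union of $m$ blocks of level $\ell-1$, some possibly empty. We give each a $j$-cover for every $j\ge0$.

If the block is empty, or $j=0$, or $j>\ell$, then $|x_B|/Q^j$ always lies in $[0,\delta]$ modulo $1$. In that case a single empty $\AND$, labeled $\delta/2$, is a cover. Otherwise, at level $1$ we use one conjunction of literals for each assignment to the block, and at higher levels we apply Lemma~\ref{lem:step} with $m'=m$. Every cover has $2^{O(m)}$ tests, since the number of tests in Lemma~\ref{lem:step} does not depend on $T$.

Keep a De Morgan dual of every gate. Each test is an $\AND$ gate, so a clause is a single $\OR$ gate over the negated inputs of four tests. By induction, level-$\ell$ tests have depth $\ell$, and all fan-ins are $2^{O(m)}$. The total number of gates up to level $d$ is at most
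\[ \sum_{\ell=1}^d\lceil n/m^\ell\rceil\cdot\ell\cdot2^{O(m)}=n\cdot2^{O(m)}. \]

\paragraph{Covering the inputs.} For $0\le t\le n$, let $c_j(t)\in\frac1N\mathbb Z/\mathbb Z$ be a nearest point to $t/Q^j$. For any covers of the whole input,
\begin{equation}\label{eq:exact}
\mathbf 1[|x|=t]=\bigwedge_{j=1}^{d-1}W_{[n],\,j,\,c_j(t)}(x).
\end{equation}
Indeed, all these windows accept if $|x|=t$. Otherwise, let $j$ be least such that $Q^j$ does not divide $|x|-t$. Then $j\le d-1$, and $\|(|x|-t)/Q^j\|\ge1/Q=4\delta$, so the $j$th window rejects. Our circuit is the $\OR$ of \eqref{eq:exact} over the accepted weights $t$. It remains to fit it into depth $d$.

Suppose $\mu\le d^2$, which forces $d\ge4$. Take $m=\lceil n^{1/(d-3)}\rceil=\lceil\mu^{1+2/(d-3)}\rceil=O(\mu)$. The whole input is a block of level $d-3$, so its windows have depth $d-2$. We add at most $dN$ windows, $n+1$ $\AND$ gates, and the output gate.

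Suppose $\mu>d^2$. Take $m=\lceil2\mu\rceil$ and $m'=\lceil m/d\rceil\ge\sqrt m$. Since $m'm^{d-2}\ge2^{d-1}n/d\ge n$, the input is a union of $m'$ blocks of level $d-2$. For each $j\le d-1$, Lemma~\ref{lem:step} gives it a $j$-cover with $2^{O(m')}$ tests of depth $d-1$. By distribution, \eqref{eq:exact} is a $\Sigma_d$ circuit with top fan-in $2^{O(dm')}=2^{O(m)}$. The $\OR$ over $t$ merges with its output gate.

In both cases the size is $n\cdot2^{O(\mu)}$, and every step is explicit. The product of the fan-ins along any path is at most $(n+1)d\cdot2^{O(dm)}$. Since $\log n\le d\mu$, the unfolded formula has $2^{O(d\mu)}$ leaves.
\end{proof}

To see that these bounds are optimal, we use the following form of \cite[Theorem~1.1]{HMS23}. Let $F$ be a formula of depth $h+1\ge2$ with at most $S$ leaves. Let $\rho$ leave each variable free with probability $p$ and otherwise fix it uniformly, independently across variables. Then $F|_\rho$ has decision tree depth at least $s$ with probability at most $(p\lambda)^s$, where $\lambda=(C_0(1+\frac1h\log S))^h$ and $C_0$ is an absolute constant.

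\begin{proposition}\label{prop:lower}
For large $n$ and $2\le d\le\log n$, depth-$d$ formulas for $\Majority$ have $2^{\Omega(dn^{1/(d-1)})}$ leaves. For large $n$ and all $d\ge2$, depth-$d$ circuits for $\Majority$ have size $2^{\Omega(\log n+n^{1/(d-1)})}$.
\end{proposition}

\begin{proof}
For $d=2$, a term or clause handles only one input of the relevant middle layer, so assume $d\ge3$. Take a formula with $S$ leaves, and note that $\log S\ge\log n\ge d$. Apply the cited theorem to the children of the output gate, with $h=d-2$, $p=1/(2\lambda)$ and $s=\lceil3\log S\rceil+2$. Except with probability $1/(4n^2)$, all of them get decision trees of depth less than $s$.

With probability at least $1/(2n+2)$, there are $n'\ge\lfloor pn\rfloor$ free variables and exactly $\lfloor(n-n')/2\rfloor$ variables fixed to $1$. So some restriction has both properties. An $\OR$ or $\AND$ of such decision trees can be made constant by fixing fewer than $s$ variables, while the restricted $\Majority$ needs at least $n'/2-1$. Hence $pn=O(\log S)$. This gives $n\le d\,(C_1\log S/d)^{d-1}$ for an absolute constant $C_1$, and the formula bound follows.

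A circuit with $G$ gates unfolds into a formula with at most $2nG^{d-1}$ leaves. With $\mu=n^{1/(d-1)}$, this gives $\log G\ge\Omega(\mu)-\log\mu-1$ for $d\le\log n$. Also $G\ge n/2$ at any depth, because a lowest nonconstant gate can always be made constant by fixing one variable. Together these prove the circuit bound.
\end{proof}

\section{Monotone depth 3}\label{sec:mono3}

By duality, we may build a $\Pi_d$ circuit for $\Th_{t+1}$. In this section and the next, a \emph{test} is a monotone $\Sigma_{d-1}$ circuit that outputs $1$ on every input of weight greater than $t$. An input \emph{passes} if the output is $0$, which certifies that its weight is at most $t$. If every input of weight exactly $t$ passes some test, then the $\AND$ of the tests is $\Th_{t+1}$.

Divide-and-conquer prescribes the weight of every block of size $b$, and so pays about $\log b$ bits per block. Its test outputs $1$ when some block is heavier than prescribed. Suppose we prescribe only residues of the block weights. Then we cannot tell from one block whether it is too heavy, since its weight might be larger by a multiple of the modulus. But \emph{rough} lower bounds on the weights of a set of blocks, together with a bound on their total, settle this.

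\begin{lemma}\label{lem:round}
Let $a_1,\dots,a_K$ and $g\ge1$ be integers. Consider the integer vectors $w$ with $w_i>a_i-g$ for all $i$ and $\sum w_i<\sum a_i$. Each satisfies $w_i-a_i<(K-1)g$ for all $i$. At most one of them has given residues modulo $Kg$, and it has a coordinate with $w_i<a_i$.
\end{lemma}

\begin{proof}
We have $-g<w_i-a_i<\sum_{j\ne i}(a_j-w_j)\le(K-1)g$, so $w_i$ is confined to fewer than $Kg$ consecutive integers. The last claim follows from $\sum w_i<\sum a_i$.
\end{proof}

Rough lower bounds have short certificates.

\begin{lemma}\label{lem:sample}
Let $0\le a\le b$ and $\ell,M\ge1$ be integers. There is a random monotone DNF $D$ on $b$ variables, with at most $2M2^\ell$ terms of width at most $\ell$, such that
\[
\Pr[D(x)=0]\le e^{-M}\ \text{ if }|x|\ge a,\qquad
\Pr[D(x)=1]\le2Me^{-\ell(a-|x|)/2b}\ \text{ if }|x|\le a.
\]
\end{lemma}

\begin{proof}
Let a term be the $\AND$ of $\ell$ independent leaves. Each leaf is the constant $1$ with probability $1/2$, and otherwise a uniformly random variable. A term accepts $x$ with probability $((b+|x|)/2b)^\ell$. Let $p\ge2^{-\ell}$ be this value at $|x|=a$. For $|x|\le a$ the value is at most $pe^{-\ell(a-|x|)/2b}$. Take $\lceil M/p\rceil\le 2M/p$ independent terms.
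\end{proof}

We call $D$ a \emph{sampler}. With $\ell\approx b/K$, we can afford one term from each of $K$ blocks. Taking $M=2b$ makes a sampler accept \emph{all} heavy inputs, and leaves a slack of $g\approx K\log b$. This already lowers the cost per block from $\log b$ to $O(\log\log b)$.

To go further, we add samplers with $M$ only polylogarithmic in $b$. They have much less slack, but they wrongly reject a few heavy strings. Those strings are so rare that a typical block lies just above none of them. So a string that is wrongly rejected can serve as its own certificate.

\begin{theorem}\label{thm:kcnf}
There is a constant $k_0$ such that, for $k_0\le k\le n^{2/3}$, every threshold function on $n$ variables is an $\OR$ of $2^{O((n/k)\log\log\log k)}$ monotone $k$-CNFs, each with at most $n2^{O(k)}$ clauses.
\end{theorem}

Taking $k=\lceil\sqrt{n\log\log\log n}\,\rceil$ gives the case $d=3$ of Theorem~\ref{thm:mono}.

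\begin{proof}
We construct the dual circuit, an $\AND$ of tests that are monotone $k$-DNFs. Let $b=\lfloor k/4\rfloor$, and set
\begin{align*}
K_1&=\lceil\log\log b\rceil, & K_2&=K_1\lceil\log b\rceil, & g_2&=\lceil8K_2\ln b\rceil,\\
\Delta&=K_2g_2, & M&=\lceil\Delta\ln(b+1)\rceil+3, & g_1&=\lceil2K_1\ln(48MK_1)\rceil.
\end{align*}
All of these are $(\log b)^{O(1)}$, and $g_1=O((\log\log b)^2)$. Split the variables into \emph{blocks} of size $b$, the blocks into \emph{groups} of $K_1$ blocks, and the groups into \emph{regions} of $K_2$ blocks. We may assume that $K_2b$ divides $n$, by adding fewer than $n$ variables and setting them to zero at the end.

For every block $B$ and every $a\in\{0,\dots,b\}$, independently draw two samplers with threshold $a$:
\begin{itemize}
\item a \emph{coarse} sampler $C_{B,a}$, with width $\lceil b/K_2\rceil$ and with $2b$ in place of $M$;
\item a \emph{fine} sampler $F_{B,a}$, with width $\lceil b/K_1\rceil$ and parameter $M$.
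\end{itemize}
Write $w_B=|x_B|$. Call $x_B$ \emph{typical} for this draw if all of the following hold.
\begin{enumerate}
\item[(a)] $C_{B,|y|}(y)=1$ for every $y\in\{0,1\}^B$.
\item[(b)] $C_{B,a}(x_B)=0$ for every $a\ge w_B+g_2$.
\item[(c)] $F_{B,a}(x_B)=0$ for every $a\ge w_B+g_1$.
\item[(d)] $F_{B,|z|}(z)=1$ for every $z\le x_B$ with $|z|\ge w_B-\Delta$.
\end{enumerate}
Fix $x_B$. By Lemma~\ref{lem:sample} and union bounds, the four conditions fail with probabilities at most
\[
2^be^{-2b},\qquad 4b(b+1)b^{-4},\qquad
\sum_{i\ge g_1}2Me^{-i/2K_1}\le6MK_1e^{-g_1/2K_1},\qquad (b+1)^\Delta e^{-M},
\]
respectively. Each is at most $1/8$, so $x_B$ is typical with probability at least $1/2$.

\paragraph{The tests.} The \emph{signature} of $x$ records the weight of each region, the weight of each group modulo $\Delta$, and the weight of each block modulo $K_1g_1$. Fix a draw and a signature. Let $\cA$ be the set of inputs of weight $t$ that have this signature and whose blocks are all typical, and suppose $\cA\neq\emptyset$.

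Call a term \emph{allowed} if, for some region, it is the $\AND$ of
\begin{itemize}
\item one term of a coarse sampler from each block of the region,
\item at most one term of a fine sampler from each block of one group in the region, and
\item any set of variables from one block in the region.
\end{itemize}
An allowed term has width at most $3b+K_1+K_2\le k$. Each of its three parts can be chosen in $2^{O(b)}$ ways, since $K_2\log b=o(b)$. So there are at most $n2^{O(b)}$ allowed terms.

Our test is the $\OR$ of all allowed terms that vanish on $\cA$. Every member of $\cA$ passes it. To show that it is a test, we take $z$ of weight greater than $t$ and find an allowed term that is satisfied by $z$ and by no member of $\cA$.

In some region, $z$ is heavier than the signature prescribes. Since terms are monotone, we may lower $z$ until the excess in this region is exactly $1$. For each block $B$ of the region, put $a_B=|z_B|$. By (a), we can choose a term of $C_{B,a_B}$ that $z$ satisfies. Start with the $\AND$ of these terms, and call the members of $\cA$ that satisfy the current term \emph{survivors}. We extend the term until there are none, stopping as soon as that happens.

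By (b), each survivor has $w_B>a_B-g_2$ for every block of the region. Lemma~\ref{lem:round}, applied to these $K_2$ blocks, gives
\begin{equation}\label{eq:close}
w_B-a_B<\Delta.
\end{equation}
Apply the lemma again to the $K_2/K_1$ groups of the region, with slack $K_1g_2$ and hence modulus $\Delta$. It yields one group $H$ in which every survivor is lighter than $z$. There are now two cases.

\emph{Case 1: $F_{B,a_B}(z_B)=0$ for some block $B$ of $H$.} Add to the term all variables of $B$ that are $1$ in $z$. A remaining survivor would have $z_B\le x_B$, and $|z_B|\ge w_B-\Delta$ by \eqref{eq:close}. This contradicts (d).

\emph{Case 2: $F_{B,a_B}(z_B)=1$ for every block $B$ of $H$.} For each such $B$, add a term of $F_{B,a_B}$ that $z$ satisfies. By (c), the remaining survivors have $w_B>a_B-g_1$ throughout $H$. Their total weight in $H$ is less than that of $z$, and their block weights are prescribed modulo $K_1g_1$. By Lemma~\ref{lem:round}, there is one block $B$ of $H$ in which all of them have $w_B<a_B$. Adding the $a_B$ variables of $B$ that are $1$ in $z$ leaves no survivors.

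\paragraph{Covering the inputs.} For a fixed $x$, all blocks are typical with probability at least $2^{-n/b}$. So $n2^{n/b}$ draws suffice to put every input of weight $t$ in some set $\cA$. The logarithm of the number of signatures is at most
\[
\frac nb\left(\frac{\log(K_2b+1)}{K_2}+\frac{\log\Delta}{K_1}+\log(K_1g_1)\right)=O\Bigl(\frac nb\log\log\log b\Bigr).
\]
We take one test for each draw and signature. Since $k\le n^{2/3}$, the factor $n$ is absorbed into the exponent.
\end{proof}

\section{Monotone depth \texorpdfstring{$d$}{d}}\label{sec:monod}

At larger depths, a block is too long to be written out in a term, so we lose Case~1 and with it the fine samplers. The coarse samplers survive, once we replace each term by a deeper formula. The next lemma is the usual amplification argument \cite{Val84,Ama09}, which we include in the form we need.

\begin{lemma}\label{lem:amp}
Fix $h\ge1$. Let $1\le g\le a\le b$ and $\ell\ge2$ be integers, and put
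\[ \eta=\min\{(\ell/2)^{h-1}g/2b,\ 1/2\}. \]
There is a random monotone $\Sigma_{h+1}$ formula $D$ on $b$ variables, of size $b\,2^{O(\ell)}$, such that
\[
\Pr[D(x)=0]\le e^{-2b}\ \text{ if }|x|\ge a,\qquad \Pr[D(x)=1]\le4be^{-\ell\eta}\ \text{ if }|x|\le a-g.
\]
\end{lemma}

\begin{proof}
Call $x$ \emph{high} if $|x|\ge a$ and \emph{low} if $|x|\le a-g$. A random formula has \emph{type 1} with parameters $(p,\varepsilon)$ if it outputs $1$ with probability at least $p$ on each high input and at most $(1-\varepsilon)p$ on each low input. \emph{Type 0} is defined by exchanging $1$ with $0$ and high with low.

Let a leaf be a uniformly random variable with probability $1/2$, and otherwise a uniformly random constant. It outputs $1$ with probability $1/4+|x|/2b$. So it has both types, each with some $p\in[1/4,3/4]$ and with $\varepsilon=g/2b$.

Given type 0 with $p\le3/4$ and $\varepsilon\le1/2$, take the $\AND$ of $s=\lceil\ell/p\rceil$ independent copies. On a high input it outputs $1$ with probability at least $p'=(1-(1-\varepsilon)p)^s$. On a low input the probability is at most
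\[ (1-p)^s\le p'(1-\varepsilon p)^s\le p'e^{-\ell\varepsilon}. \]
Moreover $e^{-2\ell-2}\le p'\le e^{-\ell/2}\le3/4$. So the $\AND$ has type 1 with parameters $p'$ and $\min\{\ell\varepsilon/2,1/2\}$. Symmetrically, an $\OR$ turns type 1 into type 0.

Apply $h$ alternating steps, ending with an $\AND$. The last step starts from $\varepsilon=\eta$. It yields a $\Pi_h$ formula of size $2^{O(\ell)}$ that accepts high inputs with probability at least $p'\ge2^{-O(\ell)}$, and low inputs with probability at most $p'e^{-\ell\eta}$. Let $D$ be the $\OR$ of $\lceil2b/p'\rceil$ independent copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We use induction on $d$, starting from Theorem~\ref{thm:kcnf}. Let $d\ge4$, let $n$ be large, and set
\[
L=L_d(n),\quad b=\Bigl\lceil\frac{n\log\log n}{L}\Bigr\rceil,\quad K=\lceil\log n\rceil,\quad \ell=\lceil L/K\rceil,\quad g=K^d.
\]
The definition of $L_d$ gives $L_{d-1}(b)=O(L)$ and $b=O(L^{d-2})$. By induction and duality, every threshold function on $b$ variables has a monotone $\Sigma_{d-1}$ circuit of size $2^{O(L)}$. Split the variables into blocks of size $b$ and the blocks into regions of $K$ blocks, padding as before.

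For each block $B$ and each $a\in\{0,\dots,b\}$, draw a $\Sigma_{d-1}$ formula $D_{B,a}$ from Lemma~\ref{lem:amp} with $h=d-2$. If $a<g$, use the constant $1$ instead. Since $\ell^hg/b=\Omega(K^2)$ and $\ell=n^{\Omega(1)}$, we have $\ell\eta=\Omega(\log^2n)$. Call the draw \emph{good for $x$} if, for all $B$ and $a$,
\begin{itemize}
\item $D_{B,a}$ accepts every string of weight at least $a$, and
\item $D_{B,a}(x_B)=0$ whenever $a\ge|x_B|+g$.
\end{itemize}
There are $O(n)$ pairs $(B,a)$. So a union bound shows that a draw is good for any fixed $x$ with probability at least $1/2$.

\paragraph{The tests.} The signature of $x$ now records the weight of each region and the weight of each block modulo $Kg$. Fix a draw and a signature, and let $\cA$ be the set of inputs of weight $t$ with this signature for which the draw is good. Suppose $\cA\ne\emptyset$.

Take a region with prescribed weight $W$, and a vector $(a_B)\in\{0,\dots,b\}^K$ indexed by its blocks with $\sum a_B=W+1$. Any $x\in\cA$ that satisfies every $D_{B,a_B}$ has $|x_B|>a_B-g$ throughout the region. By Lemma~\ref{lem:round}, there is one block $B^*$ in which all such $x$ have $|x_{B^*}|<a_{B^*}$. (If there is no such $x$, any block will do.) Therefore
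\begin{equation}\label{eq:term}
\Th_{a_{B^*}}(x_{B^*})\ \wedge\ \bigwedge_B D_{B,a_B}(x_B)
\end{equation}
vanishes on $\cA$. Our test is the $\OR$ of \eqref{eq:term} over all regions and all such vectors.

An input $z$ of weight greater than $t$ exceeds the prescribed weight in some region. So some vector $(a_B)$ for that region has $a_B\le|z_B|$ for all $B$, and $z$ satisfies the corresponding function \eqref{eq:term}. Thus we have a valid test, which every member of $\cA$ passes.

By distribution, \eqref{eq:term} is a monotone $\Sigma_{d-1}$ circuit of size $2^{O(L+K(\ell+\log n))}=2^{O(L)}$. The test is an $\OR$ of at most $n(b+1)^K=2^{O(\log^2n)}$ such circuits, so it too is a monotone $\Sigma_{d-1}$ circuit of size $2^{O(L)}$.

\paragraph{Covering the inputs.} Some $O(n)$ draws include a good one for every input. The logarithm of the number of signatures is at most
\[ O\Bigl(\frac nb\Bigr)\cdot\left(\frac{\log(Kb+1)}{K}+\log(Kg)\right)=O\Bigl(\frac nb\log\log n\Bigr)=O(L). \]
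The $\AND$ of the resulting $2^{O(L)}$ tests is a monotone $\Pi_d$ circuit for $\Th_{t+1}$ of size $2^{O(L)}$.
\end{proof}

\section{Discussion}

With negations, the logarithm of the circuit size and of the formula size of $\Majority$ is now known up to an absolute constant factor at every depth. The constant itself remains open, even at depth 3, where it lies between $0.849$ and $1.69$.

The statement we would most like to have, and have neither proved nor refuted, is that $\Majority$ has monotone circuits of size $2^{O(n^{1/(d-1)})}$. Theorem~\ref{thm:mono} shows that at depth 3, negations can save at most a factor $O(\sqrt{\log\log\log n})$ in the exponent. The remaining loss comes from condition (d). A block has about $b$ lower neighbors, so our union bound needs $M\ge\ln b$. This forces a slack of at least about $\log\log b$, and residues modulo the slack cost $\log\log\log b$ bits. Independent random samples seem unable to do better. Removing the last factor may call for a more structured family of short certificates, while showing that it is necessary would separate monotone from general shallow circuits for $\Majority$.

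\end{document}
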